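\documentclass[11pt]{amsart}

\usepackage{times}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\slq}{\mathit{Slq}}
\newcommand{\qslq}{\widehat{\mathit{Slq}}}

\begin{document}

\title{Chords, Arcs, and the Square-Peg Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cantarella, Denne and McCleary: for a dense set of smooth embeddings of the circle in $\R^k$, the inscribed square-like quadrilaterals (squares, if $k=2$) are cut out transversally and are odd in number. Instead of deforming the curve to an ellipse, we keep it fixed and deform the length of each side of a quadrilateral into the length of the arc it spans. Since chords are no longer than arcs, no solution degenerates on the way, and at the end there is visibly one solution. Nothing deeper than Sard's theorem is needed.
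\end{abstract}

\maketitle

\section{Introduction}

Must a Jordan curve in the plane pass through the four corners of some square? This is the square-peg problem, raised by O.~Toeplitz in 1911 \cite{Toeplitz}. The answer is yes for smooth curves (L.G.~Schnirelman \cite{Schnirelman}), for locally monotone curves (W.~Stromquist \cite{Stromquist}), and for rectifiable curves (T.~Asano and Y.~Ike \cite{AI}). B.~Matschke's survey \cite{Survey} tells the earlier history. On a curve in $\R^k$ one looks instead for a \emph{square-like quadrilateral}, meaning one with four equal sides and two equal diagonals. In the plane these are just the squares.

The main theorem of J.~Cantarella, E.~Denne and J.~McCleary \cite[Theorem~35]{CDM} counts these quadrilaterals. Near any smooth embedding of a circle in $\R^k$, it provides a dense set of embeddings whose inscribed square-like quadrilaterals are transverse and odd in number. Here, as in that theorem, the vertices of an \emph{inscribed} quadrilateral follow the cyclic order of the curve, and cyclic relabelings are not distinguished. Our purpose is to give a simpler proof.

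The standard route to such a count is Schnirelman's, and the shortest account of it that we know is Matschke's \cite[\S2.2]{Matschke}. One moves the curve to an ellipse and follows the solutions. To carry this out in full, one has to
\begin{enumerate}
\item construct an isotopy to the ellipse, in a larger space if the curve is knotted;
\item show, uniformly along the isotopy, that solutions cannot shrink to a point;
\item prove that the ellipse has exactly one inscribed square;
\item check that this square is a transverse solution.
\end{enumerate}
The proof in \cite{CDM} does this using compactified configuration spaces and Haefliger's isotopy theorem, and it obtains density from multijet transversality. S.T.~Vre\'cica and R.T.~\v{Z}ivaljevi\'c \cite{VZ} treat plane curves with compactifications and obstruction theory, and A.~Naseri Sadr \cite{Sadr} treats star-shaped curves. Both also make their count on an ellipse.

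Our proof needs no isotopy and no ellipse. Four points on a curve determine four chords, of lengths $c_j$, and four arcs, of lengths $a_j\ge c_j$. We deform the condition that the $c_j$ be equal by asking that the four numbers
\[
(1-\lambda)c_j^2+\lambda a_j^2
\]
be equal, for $0\le\lambda\le1$. This forces $\max c_j\le\min a_j$, an inequality which does not involve $\lambda$ and which keeps the points apart. When $\lambda=1$ the points are equally spaced. Meanwhile we deform the condition on the diagonals into one that selects a single equally spaced set.

In Section~\ref{sect:config} we set up the notation needed to state the theorem as it appears in \cite{CDM}; the compactified spaces defined there play no part in the count. Section~\ref{sect:trans} contains three general lemmas of a standard kind. In Section~\ref{sect:square} we make the count (Proposition~\ref{prop:odd}) and deduce the theorem (Theorem~\ref{thm:main}). Appendix~\ref{sect:general}, which the proof does not use, recovers the general transversality theorem of \cite{CDM} from the same lemmas. It also shows that the general homology statement of that paper needs an extra hypothesis, and proves it under that hypothesis.

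\section{Configuration Spaces}\label{sect:config}

Smooth means $C^\infty$ throughout, and an embedding is in particular an immersion. Unless we say otherwise, manifolds have no boundary.

\begin{definition}[\cite{Sinha}]
For a manifold $M\subset\R^k$, let $C_n(M)$ be the space of $n$-tuples $p=(p_1,\dots,p_n)$ of distinct points of $M$. For distinct indices put
\[
\pi_{ij}=\frac{p_i-p_j}{|p_i-p_j|},\qquad
r_{ijl}=\frac{|p_i-p_j|}{|p_i-p_l|},\qquad
s_{ijl}=\frac2\pi\arctan r_{ijl}.
\]
The coordinates $p_i$, $\pi_{ij}$, $s_{ijl}$ embed $C_n(M)$ in the product of $M^n$ with copies of $S^{k-1}$ and $[0,1]$. The closure of the image is $C_n[M]$, and its \emph{boundary} is $\partial C_n[M]=C_n[M]\setminus C_n(M)$.
\end{definition}

The ratios $r_{ijl}$ extend continuously to $C_n[M]$, with values in $[0,\infty]$, and $C_n[M]$ is compact if $M$ is. An embedding $\gamma\colon M\to\R^k$ gives a map $C_n(\gamma)\colon C_n(M)\to C_n(\R^k)$. This extends to a continuous embedding $C_n[\gamma]\colon C_n[M]\to C_n[\R^k]$ with image $C_n[\gamma(M)]$, taking boundary to boundary \cite{Sinha}. We measure distance in $C_n[\R^k]$ by the largest change in any $p_i$, $\pi_{ij}$ or $s_{ijl}$, and write $\|C_n[\beta]-C_n[\gamma]\|_0$ for the resulting uniform distance between maps.

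\section{Transversality for Configuration Spaces}\label{sect:trans}

Let $M$ be a compact manifold and $\gamma\colon M\to\R^k$ a smooth embedding. Recall that embeddings form a $C^1$-open set \cite[Theorem~2.1.4]{Hirsch}. We use the following consequence of Sard's theorem \cite[Chapter~2, \S3]{GP}: \emph{if $\Phi\colon V\times A\to Y$ is a submersion and $Z$ is a submanifold of $Y$, then $\Phi(P,\cdot)$ is transverse to $Z$ for almost every $P\in V$.}

\begin{lemma}\label{lem:generic}
Let $Z$ be a submanifold of $C_n(\R^k)$, and let $V$ be the vector space of polynomial maps $\R^k\to\R^k$ of degree less than $n$. For almost every $P\in V$ near $0$, the map $\gamma_P=\gamma+P\circ\gamma$ is an embedding and $C_n(\gamma_P)$ is transverse to $Z$. Moreover $\gamma_P\to\gamma$ in the $C^\infty$-topology as $P\to0$.
\end{lemma}

\begin{proof}
If $p_1,\dots,p_n$ are distinct, the polynomial $\prod_{l\ne j}(z-p_l)\cdot(p_j-p_l)$ in $z$ vanishes at every $p_l$ except $p_j$. So members of $V$ take arbitrary values at any $n$ distinct points. Hence $(P,x)\mapsto(\gamma_P(x_1),\dots,\gamma_P(x_n))$ is a submersion $V\times C_n(M)\to(\R^k)^n$, and the result just quoted applies. The last assertion is clear, and it shows that $\gamma_P$ is an embedding for small $P$.
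\end{proof}

The next lemma serves only to supply the $\epsilon$ in the statement of the theorem.

\begin{lemma}\label{lem:close}
Given $\epsilon>0$, every $\beta$ sufficiently $C^1$-close to $\gamma$ satisfies $\|C_n[\beta]-C_n[\gamma]\|_0<\epsilon$.
\end{lemma}

\begin{proof}
Fix $0<\eta<\min(\epsilon,1)/2$ and put $h=\beta-\gamma$. If $h$ is sufficiently $C^1$-small, then $|h|\le\eta$ and
\[
|h(x)-h(y)|\le\eta\,|\gamma(x)-\gamma(y)|\qquad\text{for all }x,y\in M.
\]
For nearby $x,y$ this is the mean value inequality, since $|\gamma(x)-\gamma(y)|$ is comparable to their distance in $M$. For the other pairs, $|\gamma(x)-\gamma(y)|$ is bounded below. Thus each chord vector changes by at most $\eta$ times its length. It follows that $\pi_{ij}$ changes by at most $2\eta$ and $\log r_{ijl}$ by at most $4\eta$. Since $|ds_{ijl}/d\log r_{ijl}|\le1/\pi$, every coordinate changes by at most $2\eta$. This bound passes from $C_n(M)$ to its closure.
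\end{proof}

\subsection{Deformations}
Our one topological tool is the homotopy invariance of the mod~$2$ degree \cite[\S4]{Milnor}. We include the usual proof because our domain is not compact.

\begin{lemma}\label{lem:parity}
Let $Q$ be a $d$-manifold and $H\colon[0,1]\times Q\to\R^d$ a smooth map with $H^{-1}(0)$ compact. If $0$ is a regular value of $H_0$ and of $H_1$, then these two maps have finitely many zeros, and the numbers of zeros agree mod~$2$.
\end{lemma}

\begin{proof}
The two zero sets are compact and discrete, hence finite. Choose an open set $B\subset Q$ with compact closure such that $H^{-1}(0)\subset[0,1]\times B$. If $y$ is near $0$, then $H$ omits $y$ on $[0,1]\times(\overline B\setminus B)$. Also, by the inverse function theorem, each of $H_0|_B$ and $H_1|_B$ has $y$ as a regular value and takes it as often as it takes $0$. By Sard's theorem some such $y$ is a regular value of $H$. Then $H^{-1}(y)\cap([0,1]\times B)$ is a compact $1$-manifold with boundary. Its boundary points are its points with $\lambda=0$ or $1$ in the first coordinate, and they are even in number.
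\end{proof}

\section{The square-peg problem}\label{sect:square}

Let $S^1=\R/\Z$ and let $\gamma\colon S^1\to\R^k$ be a smooth embedding. Rescaling and reparametrizing affect neither the count nor the transversality conditions below. So, until we reach Theorem~\ref{thm:main}, we assume that $\gamma$ has length $1$ and unit speed.

\subsection{Four points on a curve}
Put
\[
X=\{t\in\R^4: t_1<t_2<t_3<t_4<t_1+1\},\qquad t_5=t_1+1,\qquad \sigma(t)=(t_2,t_3,t_4,t_5).
\]
Two points of $X$ give the same subset of $S^1$ exactly when they differ by a power of $\sigma$. Thus $X$ covers the $4$-manifold $Q=X/\langle\sigma\rangle$ of four-element subsets of $S^1$, which parametrizes the quadrilaterals inscribed in $\gamma$. For $j=1,\dots,4$, the arcs and chords have lengths
\[
a_j=t_{j+1}-t_j,\qquad c_j=|\gamma(t_{j+1})-\gamma(t_j)|\le a_j.
\]
For each $\delta>0$, the subset of $Q$ where $\min a_j\ge\delta$ is compact.

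\begin{lemma}\label{lem:chord}
There is a $\delta>0$ such that $\min a_j<\delta$ implies $\max c_j>2\min a_j$.
\end{lemma}

\begin{proof}
The unit tangent vector is uniformly continuous, so there is a $\rho\in(0,1/4)$ such that every arc of length $\ell\le\rho$ has a chord longer than $2\ell/3$. Since $\gamma$ is injective, there is a $\delta>0$ such that points at distance at least $\rho$ in $S^1$ have images more than $2\delta$ apart.

Suppose $a=\min a_j<\delta$, and let $a_l$ be the longest arc, so $a_l\ge1/4>\rho$. The chord $c_l$ also spans the complementary arc, whose length is $1-a_l\ge3a$. If that length is at least $\rho$, then $c_l>2\delta>2a$. Otherwise $c_l>\frac23(1-a_l)\ge2a$.
\end{proof}

\subsection{The space of square-like quadrilaterals}
The linear map
\[
L(m_1,m_2,m_3,m_4)=(m_1-m_3,\ m_2-m_4,\ m_1-m_2+m_3-m_4)
\]
vanishes exactly when the $m_j$ are all equal. For $p\in C_4(\R^k)$, with sides $c_j=|p_{j+1}-p_j|$ (indices mod~$4$), define
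\[
g(p)=\bigl(L(c_1^2,c_2^2,c_3^2,c_4^2),\ |p_1-p_3|^2-|p_2-p_4|^2\bigr)\in\R^4.
\]
Then $\slq=g^{-1}(0)$ is the set of square-like quadrilaterals.

\begin{lemma}\label{lem:slq}
The map $g$ has $0$ as a regular value. In particular, $\slq$ is a submanifold of $C_4(\R^k)$.
\end{lemma}

\begin{proof}
Put $u=p_1-p_3$, $v=p_2-p_4$ and $w=p_1-p_2+p_3-p_4$; the linear map $p\mapsto(u,v,w)$ is onto. The lengths $2c_1,\dots,2c_4$ are those of $w+u-v$, $w-u-v$, $w-u+v$ and $w+u+v$, so
\[
g=\bigl((u-v)\cdot w,\ -(u+v)\cdot w,\ -2u\cdot v,\ |u|^2-|v|^2\bigr).
\]
Up to an invertible linear map, the components of $g$ are therefore $u\cdot w$, $v\cdot w$, $u\cdot v$ and $|u|^2-|v|^2$. Their gradients in $(u,v,w)$ are
\[
(w,0,u),\qquad(0,w,v),\qquad(v,u,0),\qquad(2u,-2v,0).
\]
On $\slq$ the vectors $u,v,w$ are pairwise orthogonal and $u,v\ne0$. So the four gradients are nonzero and pairwise orthogonal.
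\end{proof}

We call $\gamma$ \emph{transverse} if $t\mapsto(\gamma(t_1),\dots,\gamma(t_4))$ is transverse to $\slq$ on $X$. By Lemma~\ref{lem:slq}, this says that $0$ is a regular value of
\[
F\colon X\to\R^4,\qquad F(t)=g(\gamma(t_1),\dots,\gamma(t_4)).
\]

In the compactified setting, $C_4^0[\gamma(S^1)]\subset C_4[\R^k]$ is the closure of the set of cyclically ordered $4$-tuples on the curve. The space of square-like quadrilaterals used in \cite{CDM} is the set $\slq^*\subset C_4[\R^k]$ where $r_{124}=r_{231}=r_{342}=1$ and $r_{132}=r_{241}$. It meets $C_4(\R^k)$ in $\slq$.

\begin{lemma}\label{lem:boundary}
The set $C_4^0[\gamma(S^1)]\cap\slq^*$ lies in $C_4(\R^k)$.
\end{lemma}

\begin{proof}
A boundary point of $C_4^0[\gamma(S^1)]$ is a limit of inscribed quadrilaterals with $\min a_j\to0$. By Lemma~\ref{lem:chord}, these eventually have $\max c_j>2\min c_j$. So the ratios $r_{124}=c_1/c_4$, $r_{231}=c_2/c_1$ and $r_{342}=c_3/c_2$ cannot all tend to $1$.
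\end{proof}

\subsection{Cyclic relabeling}\label{sect:cyclic}
The map $F$ does not descend to $Q$, but a twist corrects this. Call a smooth map $G=(G_1,\dots,G_4)\colon X\to\R^4$ \emph{equivariant} if
\[
G\circ\sigma=(G_2,-G_1,-G_3,-G_4).
\]
Since $\sigma$ permutes the sides cyclically and exchanges the diagonals, $F$ is equivariant. The function $\theta=t_1+t_2+t_3+t_4$ satisfies $\theta\circ\sigma=\theta+1$. So for equivariant $G$, the map
\[
\widetilde G=\bigl(e^{i\pi\theta/2}(G_1+iG_2),\ e^{i\pi\theta}(G_3+iG_4)\bigr)
\]
is $\sigma$-invariant, and defines a smooth map $Q\to\C^2=\R^4$. On $X$, the maps $G$ and $\widetilde G$ differ by an invertible matrix of smooth functions. Hence they have the same zeros, and a zero is regular for one exactly when it is regular for the other.

Following \cite{CDM}, we write $\hat C_4^0[\gamma(S^1)]$ and $\qslq$ for the quotients of $C_4^0[\gamma(S^1)]$ and $\slq^*$ by cyclic relabeling, and $\hat C_4^0[\gamma]$ for the map induced by $C_4[\gamma]$. The quotients carry the quotient metric.

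\subsection{The count and conclusion}

\begin{proposition}\label{prop:odd}
A transverse embedding has a finite, odd number of inscribed square-like quadrilaterals.
\end{proposition}

\begin{proof}
We compare $F$ with the equivariant map
\[
f(t)=\bigl(L(a_1^2,a_2^2,a_3^2,a_4^2),\ \cos\pi\theta\bigr),
\]
using the homotopy $G_\lambda=(1-\lambda)F+\lambda f$ for $0\le\lambda\le1$.

Suppose $G_\lambda(t)=0$. Then the four numbers $(1-\lambda)c_j^2+\lambda a_j^2$ have a common value, which lies between $c_j^2$ and $a_j^2$ for every $j$. Therefore
\begin{equation}\label{eq:key}
\max c_j\le\min a_j,
\end{equation}
and Lemma~\ref{lem:chord} gives $\min a_j\ge\delta$. So the map $H\colon[0,1]\times Q\to\R^4$ given by $H_\lambda=\widetilde G_\lambda$ has a compact zero set.

At a zero of $f$, every $a_j$ equals $1/4$. Then $\theta=4t_1+3/2$ and $\cos\pi\theta=\sin4\pi t_1$. So $H_1$ has exactly one zero in $Q$, the set $\{0,\frac14,\frac12,\frac34\}$. This zero is regular. Indeed, a vector in the kernel of $Df$ changes all the $a_j$ at the same rate, and that rate is $0$ because $\sum a_j=1$. The vector is thus a multiple of $(1,1,1,1)$, and it vanishes because $\sin4\pi t_1$ has simple zeros.

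By hypothesis $0$ is a regular value of $H_0$, whose zeros are the inscribed square-like quadrilaterals. By Lemma~\ref{lem:parity}, their number is finite and odd.
\end{proof}

We can now prove the theorem in its original form.

\begin{theorem}[{\cite[Theorem~35]{CDM}}]\label{thm:main}
Let $\gamma\colon S^1\to\R^k$ be a smooth embedding and let $\epsilon>0$. Then $\gamma$ has a $C^\infty$-open neighborhood $U$ containing a set of embeddings $\beta$, dense in $U$ in every $C^m$-topology, such that
\[
\|\hat C_4^0[\beta]-\hat C_4^0[\gamma]\|_0<\epsilon,\qquad \hat C_4^0[\beta]\pitchfork\qslq,
\]
and $\hat C_4^0[\beta(S^1)]\cap\qslq$ consists of a finite, odd number of inscribed square-like quadrilaterals.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:close}, $\gamma$ has a $C^1$-open neighborhood $U$ of embeddings $\beta$ with $\|C_4[\beta]-C_4[\gamma]\|_0<\epsilon$. Passing to quotients does not increase distances. Lemma~\ref{lem:generic}, applied to each member of $U$ with $Z=\slq$, shows that transverse embeddings are $C^\infty$-dense in $U$.

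Let $\beta\in U$ be transverse. By Lemma~\ref{lem:boundary}, $C_4^0[\beta(S^1)]$ meets $\slq^*$ only in $C_4(\R^k)$. There cyclic relabeling acts freely, so the quotient map is a local diffeomorphism and $\hat C_4^0[\beta]\pitchfork\qslq$. The intersection points are the inscribed square-like quadrilaterals, and Proposition~\ref{prop:odd} counts them.
\end{proof}

Let us record what is borrowed. The test map and the idea of counting mod~$2$ go back to Schnirelman \cite{Schnirelman}. A curve with no inscribed square-like quadrilateral would be vacuously transverse, so Proposition~\ref{prop:odd} shows that every smooth embedded circle has one. That existence theorem is due to Stromquist \cite{Stromquist}, who also leaves the curve fixed; he compares side lengths on a simplex of quadrilaterals and argues with mod~$2$ homology. Our parameter space and the coordinate $\theta$ appear, up to normalization, in \cite[\S2.1]{Matschke}. The comparison of one chord with the shortest of three arcs, which drives Lemma~\ref{lem:chord}, is used for another purpose in \cite[\S2.4]{Matschke}. Matschke also studies inscribed polygons for abstract distance functions on the circle \cite{Thesis}. Polynomial perturbation is the classical way to prove transversality theorems \cite[Chapter~II]{GG}, and straight-line homotopy is the Poincar\'e--Bohl device of degree theory. What we have not seen elsewhere is the homotopy from chords to arcs, with the inequality~\eqref{eq:key} that controls it.

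\section{Future Directions}

The authors of \cite{CDM} ask whether density can be improved to full measure. Lemma~\ref{lem:generic} gives a finite-dimensional answer: for every embedding, almost every small cubic perturbation has an odd count. One may still ask for such a statement for a natural measure on the space of all curves.

The inequality~\eqref{eq:key} makes sense for any rectifiable curve. Our way of exploiting it, however, needs short chords to be longer than a third of their arcs. It would be interesting to find a comparison that works for rougher curves in $\R^k$.

\appendix

\section{Other submanifolds of configuration space}\label{sect:general}

In \cite{CDM} the square-peg theorem is reached through two general results, which we now revisit. Let $M$ be a compact manifold and $N$ a submanifold of $\R^k$. Let $Z\subset C_n[N]$ be a closed set such that $Z\cap C_n(N)$ is a submanifold. Call an embedding $\gamma\colon M\to N$ \emph{boundary-disjoint} from $Z$ if $Z$ misses $\partial C_n[\gamma(M)]$.

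\begin{proposition}[{\cite[Theorem~17]{CDM}}]\label{prop:lifting}
Let $\gamma$ be boundary-disjoint from $Z$ and let $\epsilon>0$. Then $\gamma$ has a $C^1$-open neighborhood of embeddings $\beta\colon M\to N$ which are boundary-disjoint from $Z$ and satisfy $\|C_n[\beta]-C_n[\gamma]\|_0<\epsilon$. Those with $C_n[\beta]\pitchfork Z$ are $C^\infty$-dense in this neighborhood.
\end{proposition}

\begin{proof}
The compact set $\partial C_n[\gamma(M)]$ is at positive distance from $Z$, so Lemma~\ref{lem:close} gives the neighborhood. For density, let $\nu$ be the projection of a tubular neighborhood onto $N$. Since $\nu$ is a submersion, the proof of Lemma~\ref{lem:generic} applies to the family $\nu\circ(\beta+P\circ\beta)$ with $P$ small.
\end{proof}

The second result, \cite[Theorem~21]{CDM}, concerns a sphere $M$ in $N=\R^k$. It adds that the intersection with $Z$ has the same homology class in $Z$ for $\beta$ as for a given transverse standard embedding. Without a further hypothesis, this fails.

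\begin{example}
Let $Z\subset C_2[\R^2]$ be the closure of $\{((x,0),(y,0)):x<y\}$. The unit circle crosses the horizontal axis at right angles. So it is boundary-disjoint from $Z$, and its configuration space meets $Z$ transversally in one point. A circle that misses the axis is also boundary-disjoint from $Z$, but for it and for all nearby curves the intersection is empty. The two classes in $H_0(Z;\Z/2)$ differ.
\end{example}

What is needed is boundary-disjointness along a whole isotopy. For square-like quadrilaterals in cyclic order, Lemma~\ref{lem:boundary} makes this automatic.

\begin{proposition}
Let $\gamma_\lambda\colon M\to\R^k$, $0\le\lambda\le1$, be a smooth family of embeddings, all boundary-disjoint from $Z\subset C_n[\R^k]$. If $C_n[\gamma_0]$ and $C_n[\gamma_1]$ are transverse to $Z$, then the two intersections represent the same class in $H_*(Z;\Z/2)$.
\end{proposition}

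\begin{proof}
Put $\beta_\lambda=\gamma_\lambda+\lambda(1-\lambda)P\circ\gamma_\lambda$, with $P\in V$ as in Lemma~\ref{lem:generic}. Boundary-disjoint embeddings form a $C^1$-open set by Proposition~\ref{prop:lifting}, so for small $P$ this set contains every $\beta_\lambda$. By Lemma~\ref{lem:close}, the map $(\lambda,x)\mapsto C_n[\beta_\lambda](x)$ is continuous on $[0,1]\times C_n[M]$. The preimage $W$ of $Z$ is therefore a compact subset of $[0,1]\times C_n(M)$.

For almost every small $P$, this map is transverse to $Z$ where $0<\lambda<1$, by the proof of Lemma~\ref{lem:generic}. Its restrictions to $\lambda=0$ and $\lambda=1$ are transverse by hypothesis. So $W$ is a compact manifold with boundary, it maps to $Z$, and its boundary consists of the two intersections.
\end{proof}

\end{document}
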